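\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\diffvol}{\mathrm{Diff}^\infty_{\mathrm{vol}}(M)}
\newcommand{\Gr}{\mathbf{Gr}}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Uniform Expansion on Manifolds via Jensen's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Let $M$ be a closed Riemannian manifold of dimension $d$ with a volume form $\omega$, and let $\diffvol$ be its group of smooth volume preserving diffeomorphisms. Composing independent samples from a probability measure $\mu$ on this group produces a random walk, whose law after $n$ steps we denote by $\mu^{(n)}$. This paper is about walks that increase, on average, the volume of every proper tangent subspace.

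\begin{defn}\label{def:ue}
Let $1\le k\le d-1$. The measure $\mu$ is \emph{uniformly expanding in dimension $k$} if for some $C>0$ and $N\in\N$ the inequality
$$\int\log\|D_xf(v)\|\,d\mu^{(N)}(f)>C$$
holds at every $x\in M$ and for every unit decomposable $v\in\bigwedge^kT_xM$. It is \emph{uniformly expanding in all dimensions} if this is so for each such $k$.
\end{defn}

The condition has strong consequences. On surfaces it leads to a classification of stationary measures and orbit closures \cite{BRH,Chung}. In any dimension, Brown, Eskin, Filip and Rodriguez Hertz \cite{BEFRH} show that it forces stationary measures to be invariant. It is therefore useful to know that examples are plentiful. Potrie \cite{Potrie} found them in every open set of $\mathrm{Diff}^\infty_{\mathrm{vol}}(\mathbb T^2)$ and sketched an extension to other manifolds. The general statement is due to Elliott Smith \cite{ES}, and our purpose is to give it a short and elementary proof.

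\begin{thm}[Elliott Smith]\label{thm:main}
Every non-empty open set $U\subset\diffvol$ contains the support of a finitely supported probability measure that is uniformly expanding in all dimensions.
\end{thm}

The proofs in \cite{Potrie,ES} argue by contradiction. A failure of expansion yields a stationary measure, by a criterion of Chung \cite{Chung}. Oseledets' theorem and the invariance principle \cite{Led,AV} then yield a measurable invariant structure, and each type of structure is excluded using Lusin's theorem. We replace this whole chain by a direct estimate, Theorem \ref{thm:criterion}, which comes from applying Jensen's inequality once at each step of the walk. No ergodic theory is involved, and all dimensions $k$ are handled together.

Several ideas here are borrowed. Adding continuous noise to a single map and discretizing afterwards is Potrie's plan, and building the noise from cut-off affine vector fields follows \cite{ES}. Reading expansion off the Jacobian of the projective action goes back to Furstenberg \cite{Fur}. For products of matrices, Virtser \cite{Vir} and Goldsheid \cite{Gol} obtain growth from the contraction of averaged operators weighted by this Jacobian, and Gorodetski and Kleptsyn \cite{GK} obtain it from a gain of entropy at each step. The closest precedent for our estimate is the work of Bednarski, DeWitt and Quas \cite{BDQ} on noisy matrix products. They bound the entropy gain by observing that the Jacobian remains random once a point and its image are fixed. We use the same mechanism, with the integral $Z_n$ below in place of entropy.

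\section{Setup and Strategy}

In this section we express expansion in terms of a Jacobian. Section 3 shows that a density bound on one step of the walk implies expansion, Section 4 builds a measure satisfying that bound, and Section 5 makes its support finite.

We take $d\ge2$, as there is nothing to prove otherwise. We also rescale the metric by a positive function so that its volume is the one given by $\omega$. This changes $\log(\|D_xf(v)\|/\|v\|)$ by at most a constant independent of $f$, $x$ and $v$, which is harmless because we will obtain Definition \ref{def:ue} with $C$ as large as we please.

Consider the compact space
$$X=\bigsqcup_{k=1}^{d-1}\Gr^k(TM)$$
of pairs $z=(x,E)$, where $E$ is a non-zero proper subspace of $T_xM$. A diffeomorphism acts on it by $fz=(f(x),D_xf(E))$. The tangent space at $E$ to the fiber $\Gr^k(T_xM)$ is $\Hom(E,E^\perp)$, and the Hilbert--Schmidt inner product gives the fiber a volume. Integrating the fiber volumes over $M$ and normalizing, we get a smooth probability measure $m$ on $X$. With $v$ the wedge product of an orthonormal basis of $E$, put
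$$J(f,z)=\|D_xf(v)\|^{-d}.$$
The chain rule gives
\begin{equation}\label{eq:cocycle}
J(g\circ f,z)=J(g,fz)\,J(f,z).
\end{equation}
The following classical computation explains the exponent $-d$.

\begin{lem}\label{lem:jac}
For $f\in\diffvol$ and continuous $\varphi\colon X\to\R$,
$$\int_XJ(f,z)\,\varphi(fz)\,dm(z)=\int_X\varphi\,dm.$$
\end{lem}

\begin{proof}
Since $f$ preserves volume on $M$, it is enough to check that the induced map $\Gr^k(T_xM)\to\Gr^k(T_{f(x)}M)$ has Jacobian $J(f,z)$ at $E$. Let $F=D_xf(E)$ and write
$$D_xf=\begin{pmatrix}A&B\\0&A'\end{pmatrix}\colon E\oplus E^\perp\to F\oplus F^\perp .$$
Then $|\det A|=\|D_xf(v)\|$ and $|\det A'|=|\det A|^{-1}$. The graph of a small $L\in\Hom(E,E^\perp)$ is sent to the graph of $A'L(A+BL)^{-1}$. The derivative at $E$ is thus $L\mapsto A'LA^{-1}$, with Jacobian $|\det A'|^{k}|\det A|^{-(d-k)}=|\det A|^{-d}$.
\end{proof}

Our task is now to make the expectation $h_n(z)$ of $\log J$ after $n$ steps very negative at every $z$. We will follow the numbers $Z_n=\int e^{h_n}dm$. Lemma \ref{lem:jac} and Jensen's inequality show that they never increase. If a random step leaves $\log J(f,z)$ undetermined by $fz$, then Jensen's inequality is strict and they decay.

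\section{Reduction to a Density Bound}

\begin{defn}\label{def:spread}
A compactly supported probability measure $\nu$ on $\diffvol$ is \emph{spread out} if there is $K>0$ such that, for all $z\in X$ and all Borel sets $S\subset X\times\R$,
$$\nu\{f:\ (fz,\log J(f,z))\in S\}\le K\,(m\times\Leb)(S).$$
\end{defn}

Here is the strict form of Jensen's inequality that we need.

\begin{lem}\label{lem:jensen}
Given $K>0$ there is $\theta\in(0,1)$ with the following property. If a bounded random variable $\xi$ satisfies $\Pro(\xi\in I)\le K\Leb(I)$ for every interval $I$, then $e^{\E\xi}\le\theta\,\E e^{\xi}$.
\end{lem}

\begin{proof}
Set $\delta=1/(4K)$, so that $|\xi-\E\xi|\ge\delta$ with probability at least $1/2$. The function $\psi(y)=e^y-1-y$ is non-negative, and for $|y|\ge\delta$ it is at least $\beta=\min\{\psi(\delta),\psi(-\delta)\}>0$. Hence
\[
e^{-\E\xi}\,\E e^\xi=1+\E\,\psi(\xi-\E\xi)\ge1+\beta/2.\qedhere
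\]
\end{proof}

\begin{thm}\label{thm:criterion}
If $\nu$ is spread out, there are $c>0$ and $c'\in\R$ such that
$$\int\log\|D_xf(v)\|\,d\nu^{(n)}(f)\ge cn-c'$$
for all $n\ge1$, $x\in M$, $1\le k\le d-1$ and unit decomposable $v\in\bigwedge^kT_xM$.
\end{thm}

\begin{proof}
Define
$$h_n(z)=\int\log J(f,z)\,d\nu^{(n)}(f),\qquad Z_n=\int_Xe^{h_n}\,dm .$$
The functions $h_n$ are continuous, with $h_0=0$ and $Z_0=1$. Fix $z$ and $n\geq 0$. By \eqref{eq:cocycle}, $h_{n+1}(z)$ is the expectation of
$$\xi=\log J(f,z)+h_n(fz),$$
where $f$ has law $\nu$. For any interval $I$, the set $\{(w,s)\in X\times\R:\ s+h_n(w)\in I\}$ has measure $\Leb(I)$ by Fubini's theorem, so $\Pro(\xi\in I)\le K\Leb(I)$. Lemma \ref{lem:jensen} now gives
\begin{equation}\label{eq:key}
e^{h_{n+1}(z)}\le\theta\int J(f,z)\,e^{h_n(fz)}\,d\nu(f),
\end{equation}
where $\theta<1$ depends only on $K$.

We use \eqref{eq:key} twice. First, we integrate it over $z$. By Lemma \ref{lem:jac} the result is $Z_{n+1}\le\theta Z_n$, and so $Z_n\le\theta^n$. Second, we apply Definition \ref{def:spread} to its right side. If $R$ bounds $|\log J|$ on $\supp(\nu)\times X$, then for every $z$,
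$$e^{h_{n+1}(z)}\le\theta K\int_X\int_{-R}^{R}e^{s}e^{h_n(w)}\,ds\,dm(w)\le\theta Ke^RZ_n\le Ke^R\theta^{n+1}.$$
The integral in the statement equals $-h_n(z)/d$, where $z$ is the subspace represented by $v$. We may therefore take $c=-(\log\theta)/d$ and $c'=(R+\log K)/d$.
\end{proof}

\section{Building the Measure}

To get a spread out measure we must be able to move the base point, the subspace and the value of $J$ independently. For a divergence free vector field $V$ on $M$ with flow $g^s$, and for $z=(x,E)\in X$, let
$$\widehat V(z)=\frac{d}{ds}\Big|_{s=0}\big(g^sz,\ \log J(g^s,z)\big)\in T_zX\times\R .$$
This vector is linear in $V$ and depends only on the germ of $V$ at $x$.

\begin{lem}\label{lem:fields}
There are smooth divergence free vector fields $V_1,\dots,V_r$ on $M$ such that $\widehat V_1(z),\dots,\widehat V_r(z)$ span $T_zX\times\R$ for every $z\in X$.
\end{lem}

\begin{proof}
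Each point of $M$ is the center of a coordinate ball on which $\omega=dy_1\wedge\dots\wedge dy_d$. Indeed, if $\omega=\rho\,dx_1\wedge\dots\wedge dx_d$, replace $x_1$ by a primitive of $\rho$ in that variable. On such a ball, consider the affine fields $V(y)=By+b$ with $\tr B=0$. They are divergence free, so $\iota_V\omega=d\alpha$ by the Poincar\'e lemma. Let $\chi$ be a bump function supported in the ball and equal to $1$ on a smaller concentric open ball. The equation $\iota_{V'}\omega=d(\chi\alpha)$ defines a divergence free field $V'$ on $M$ that agrees with $V$ on the smaller ball. Cover $M$ by finitely many of the smaller balls, and for each of them extend in this way a basis of the space of such affine fields. These extensions are $V_1,\dots,V_r$.

Now let $z=(x,E)$ with $\dim E=k$, and work in a ball of the cover containing $x$. For any traceless endomorphism $B$ of $T_xM$, the flow of $y\mapsto B(y-x)$ fixes $x$ and has derivative $e^{sB}$ there. Taking $B$ to be the scalar $d-k$ on $E$ and the scalar $-k$ on $E^\perp$, we get $\widehat V(z)=(0,-k(d-k)d)$, which spans $\{0\}\times\R$. Taking $B$ to map $E$ into $E^\perp$ and to vanish on $E^\perp$, we move $E$ in an arbitrary direction $B|_E\in\Hom(E,E^\perp)$ of the fiber. Finally, constant fields move $x$ in an arbitrary direction. Together these vectors span $T_zX\times\R$.
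\end{proof}

Choose $f_0\in U$, write $g_i^s$ for the flow of $V_i$, and set
$$f_t=g_1^{t_1}\circ\dots\circ g_r^{t_r}\circ f_0,\qquad t\in Q=[-\epsilon,\epsilon]^r .$$
Let $\nu$ be the law of $f_t$ when $t$ is uniformly distributed in $Q$.

\begin{thm}\label{thm:spread}
If $\epsilon>0$ is small enough, then $f_t\in U$ for all $t\in Q$, and $\nu$ is spread out.
\end{thm}

\begin{proof}
The map $t\mapsto f_t$ is continuous, which gives the first claim and shows that $\nu$ has compact support. For the density bound, put
$$\Phi_z(t)=(f_tz,\ \log J(f_t,z)).$$
By \eqref{eq:cocycle}, the partial derivatives of $\Phi_z$ at $t=0$ are the vectors $\widehat V_i(f_0z)$. So $D_0\Phi_z$ is surjective for every $z$.

Fix $z_0\in X$, and let $\pi$ be the orthogonal projection of $\R^r$ onto $W=\ker D_0\Phi_{z_0}$. The map $(z,t)\mapsto(z,\Phi_z(t),\pi t)$ has invertible derivative at $(z_0,0)$. By the inverse function theorem there are a neighborhood $O$ of $z_0$ and constants $\epsilon_0,a>0$ such that, for each $z\in O$, the map
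$$[-\epsilon_0,\epsilon_0]^r\to X\times\R\times W,\qquad t\mapsto(\Phi_z(t),\pi t)$$
is injective and has Jacobian at least $a$. If $\epsilon\le\epsilon_0$, it sends $\{t\in Q:\Phi_z(t)\in S\}$ into $S\times\pi(Q)$. Changing variables,
$$a\Leb\{t\in Q:\ \Phi_z(t)\in S\}\le(m\times\Leb)(S)\,\Leb_W(\pi(Q)).$$
This is the required bound for $z\in O$. Cover $X$ by finitely many such neighborhoods, take $\epsilon$ below each of the corresponding $\epsilon_0$, and let $K$ be the largest of the resulting constants.
\end{proof}

\section{Passing to Finite Support}

Uniform expansion involves only finitely many steps of the walk, so it survives rounding the parameter $t$ to a fine grid.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $C>0$ be arbitrary, and take $Q$ and $\nu$ from Theorem \ref{thm:spread}. For $N\in\N$, define a continuous function on the compact space $Q^N\times X$ by
$$F(t^1,\dots,t^N,z)=\log\|D_x(f_{t^N}\circ\dots\circ f_{t^1})(v)\|,$$
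where $v$ is a unit decomposable vector representing $z=(x,E)$. By Theorem \ref{thm:criterion} we can fix $N$ so that, for independent uniform $t^1,\dots,t^N\in Q$,
$$\E\,F(t^1,\dots,t^N,z)>C+1\qquad\text{for all }z\in X.$$

Partition $Q$ into finitely many small cubes, and let $\bar t$ denote the center of the cube containing $t$. As $F$ is uniformly continuous, we can take the cubes so small that replacing every $t^i$ by $\bar t^{\,i}$ changes $F$ by less than $1$ everywhere. Let $\mu$ be the law of $f_{\bar t}$ for $t$ uniform in $Q$. Its support is a finite subset of $U$, and for every $z\in X$,
$$\int\log\|D_xf(v)\|\,d\mu^{(N)}(f)=\E\,F(\bar t^{\,1},\dots,\bar t^{\,N},z)>C .$$
Since $X$ contains the tangent subspaces of every dimension from $1$ to $d-1$, the measure $\mu$ is uniformly expanding in all dimensions.
\end{proof}

\end{document}
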